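\documentclass[reqno,10pt,oneside]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\TTn}{\mathbb T^n}
\newcommand{\Sph}{\mathbb S}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\n}{\mathbf n}
\newcommand{\bb}{\mathbf b}
\newcommand{\uu}{\mathbf u}
\newcommand{\vv}{\mathbf v}
\newcommand{\ww}{\mathbf w}
\newcommand{\zz}{\mathbf z}
\newcommand{\Le}{\mathcal L_\eps}
\newcommand{\Ee}{\mathcal E_\eps}
\newcommand{\Dis}{\mathcal D}
\newcommand{\Ls}{\mathbf L^2_\sigma}
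\newcommand{\Vs}{\mathbf H^1_\sigma}

\title{\bfseries A short proof of the nonlocal-to-local convergence rates
for a Navier--Stokes--Cahn--Hilliard system with singular potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{small}
\noindent\textbf{Abstract.}
Hurm, Knopf and Poiatti proved that strong solutions of the nonlocal Model~H
with singular potential converge to the strong solution of the local Model~H,
at rate $\sqrt\eps$ in a bounded domain and at rate $\eps$ on the torus.
Their argument rests on uniform higher-order bounds for the nonlocal
Cahn--Hilliard equation. We give a short proof which uses no estimate for the
nonlocal phase-field and chemical potential beyond the energy bound. It consists
of two elementary lemmas on the nonlocal operator, both proved here, and a
Gronwall argument. Two and three dimensions and both types of boundary
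conditions are treated at once. For correspondingly prepared data, the proof
gives the rate $\eps$ in bounded domains as well.
\end{small}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Diffuse-interface models describe a mixture of two fluids by a velocity $\vv$,
a pressure $p$, a phase-field $c$ with values in $(-1,1)$ and a chemical
potential $\mu$. For fluids of equal density, the basic example is the
\emph{Model~H}. Let $\Omega$ be a bounded domain in $\R^n$ with boundary
$\Gamma$, or the torus $\TTn$, where $n\in\{2,3\}$. The system reads
\begin{subequations}\label{H}
\begin{align}
 &\partial_t\vv+(\vv\cdot\nabla)\vv-\Delta\vv+\nabla p=\mu\nabla c,
   \qquad \operatorname{div}\vv=0,\\
 &\partial_tc+\vv\cdot\nabla c=\Delta\mu,\\
 &\mu=\Le c+f'(c) \label{H:mu}
\end{align}
\end{subequations}
in $\Omega\times(0,T)$, with $\vv=0$ and $\partial_\n\mu=0$ on $\Gamma$.
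The potential $f$ is singular, the standard example being the logarithmic one.
In the \emph{local} model, $\eps=0$ and $\mathcal L_0=-\Delta$ with the Neumann
condition. In the \emph{nonlocal} model, $\eps>0$ and
\[
 \Le c(x)=\int_\Omega J_\eps(x-y)\big(c(x)-c(y)\big)\dd y
\]
for a kernel $J_\eps\ge0$ that concentrates at the origin as $\eps\to0$. The
energy of the nonlocal model is
\[
 E_\eps(\vv,c)=\int_\Omega\Big(\frac{|\vv|^2}2+f(c)\Big)\dd x+\Ee(c),\qquad
 \Ee(c)=\frac14\int_\Omega\int_\Omega J_\eps(x-y)|c(x)-c(y)|^2\dd y\dd x .
\]

The local model goes back to \cite{HH} and is analyzed in \cite{Abels,GMT}.
For the nonlocal model, see \cite{FG,GGG,HKP}. The limit $\eps\to0$ was studied
without rates for the energies in \cite{BBM,Ponce}, for the Cahn--Hilliard
equation in \cite{DRST,DST}, and for two-phase flows in \cite{AT}. Abels and
Hurm \cite{AH} obtained rates for the convergence $\Le\to-\Delta$ and for the
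Cahn--Hilliard equation. Their operator estimate is extended to singular and
anisotropic kernels in \cite{AHK}.

Rates for \eqref{H} are due to Hurm, Knopf and Poiatti
\cite[Theorem~3.3]{HKP}, and we know of no other proof of their theorem. They
first bound $\mu_\eps$ in $L^\infty(0,T;H^1)$ and $f'(c_\eps)$ in
$L^\infty(0,T;L^2)$ uniformly in $\eps$, which requires truncating the data and
differentiating \eqref{H:mu} in time. Next, they estimate $f'(c_\eps)-f'(c)$ in
$L^1$ by a level-set argument. Finally, they compare the two solutions in dual
norms, using a compactness inequality and the operator estimate of \cite{AH}.

We keep only the final comparison. Three observations make this possible.
\begin{enumerate}[label=(\arabic*),leftmargin=*]
\item The difference $f'(c_\eps)-f'(c)$ need not be estimated in any norm. Once
the two error equations are added, it is tested with $c_\eps-(c+h)$ for a small
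function $h$, and monotonicity gives the required one-sided bound.
\item A multiplicative interpolation inequality (Lemma~\ref{L1}) controls the
capillary force with the Gronwall weight $\norm{\nabla\mu_\eps}_{L^2}^2$. This
weight is integrable in time by the energy law.
\item The operator $\Le$ is an average of operators acting on single spheres.
On one sphere, consistency with $-\Delta$ follows from Taylor's formula and the
divergence theorem (Lemma~\ref{L2}), with no flattening of the boundary.
\end{enumerate}

Several ingredients come from earlier work. The dual norms were used for
\eqref{H} in \cite{GMT}. From \cite{HKP} we take the splitting of the capillary
force and the idea of using strict separation for the local solution only.
Lemma~\ref{L1} quantifies a compactness inequality of \cite{DRST}, and its
proof by mollification is in the spirit of \cite{BBM,Ponce}. Taylor expansion
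in a boundary layer is also the basis of \cite{AH}, and testing such a layer
against the nonlocal energy is familiar from the point integral method
\cite{SS}. The continuity argument at the end is of the kind used to prove
robustness of regularity for the Navier--Stokes equations \cite{CCRT}.

\paragraph{Outline of this paper.}
Section~\ref{S2} fixes the setting and proves the two lemmas. Section~\ref{S3}
states a stability estimate and, as its corollary, the theorem of Hurm, Knopf
and Poiatti. These are proved in Sections~\ref{S4} and~\ref{S5}. Existence and
uniqueness of nonlocal strong solutions is a separate result
\cite[Theorem~3.1]{HKP}, which we do not reprove. Our estimate holds for any
given solution, and its proof uses no result of \cite{HKP}.

\section{Notation and preliminaries}\label{S2}

\subsection{Notation}

Function spaces are taken over $\Omega$ unless another set is indicated. We
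write $(\cdot,\cdot)$ and $\norm\cdot$ for the inner product and norm of $L^2$,
and $\overline\psi$ for the mean of $\psi$. The spaces $\Ls$ and $\Vs$ are the
closures in $L^2$ and $H^1$ of the smooth solenoidal fields with compact
support (with zero mean if $\Omega=\TTn$). On the torus $\Gamma=\emptyset$, and
all statements about the boundary are void. The unit sphere $\Sph\subset\R^n$
carries the normalized surface measure $\mathrm d\omega$.

\subsection{Assumptions}

The assumptions are those of \cite{HKP}.
\begin{enumerate}[label=(A\arabic*),leftmargin=*]
\item\label{A1} $n\in\{2,3\}$, and $\Omega$ is a bounded $C^3$ domain or
$\TTn=(\R/2\pi\mathbb Z)^n$.
\item\label{A2} Density, viscosity and mobility are constant, and normalized to
$1$ as in \eqref{H}.
\item\label{A3} $J_\eps(z)=\rho_\eps(|z|)/|z|^2$ is of class $W^{1,1}$, and
\[
 \mathrm dP_\eps(r):=\frac{\mathcal H^{n-1}(\Sph)}{2n}\,\rho_\eps(r)\,r^{n-1}\dd r
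\]
is a probability measure on $(0,\infty)$ with $P_\eps((s,\infty))\to0$ as
$\eps\to0$ for each $s>0$. On the torus, $\rho_\eps$ has compact support in
$[0,\pi)$.
\end{enumerate}
\begin{enumerate}[label=(S\arabic*),leftmargin=*]
\item\label{F1} $f(s)=F(s)-\frac{\theta_0}2s^2$, where
$F\in C([-1,1])\cap C^2(-1,1)$, $F(0)=F'(0)=0$, $F''\ge\theta$ for some
$\theta\in(0,\theta_0)$, and $F'(s)\to\pm\infty$ as $s\to\pm1$.
\item\label{F2} For some $\beta>\frac12$, we have
$|F'(\pm(1-2s))|^{-1}=O(|\ln s|^{-\beta})$ as $s\searrow0$.
\end{enumerate}
We measure the range of the kernel by
\[
 \ell_\eps:=\int_0^\infty\min\{r,1\}\dd P_\eps(r).
\]
By \ref{A3}, $\ell_\eps\to0$. For the usual kernels
$\rho_\eps(r)=\eps^{-n}\rho(r/\eps)$ with $\int_0^\infty\rho(r)r^n\dd r<\infty$,
we have $\ell_\eps\le C\eps$.

\subsection{Preliminaries}

In this section, $C$ and the small radius $r_0\in(0,1)$ depend only on
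$\Omega$.
\begin{enumerate}[label=(P\arabic*),leftmargin=*]
\item \textbf{The Laplace operator.} For $\psi\in L^2$ with $\overline\psi=0$,
let $\mathcal N\psi\in H^1$ be the mean-free solution of
$(\nabla\mathcal N\psi,\nabla\zeta)=(\psi,\zeta)$ for all $\zeta\in H^1$. For
general $\psi\in L^2$, put
$\norm\psi_{-1}^2:=\norm{\nabla\mathcal N(\psi-\overline\psi)}^2+|\overline\psi|^2$.
This norm is equivalent to that of $(H^1)'$.

\item \textbf{The Stokes operator.} Let $\mathbf P$ be the orthogonal
projection onto $\Ls$, and let $A=-\mathbf P\Delta$ on $D(A)=H^2\cap\Vs$. The
norm $\norm\uu_\sigma:=\norm{\nabla A^{-1}\uu}$ is equivalent to that of
$(\Vs)'$. Stokes regularity and the inequalities of Sobolev and Agmon give
\begin{equation}\label{stokes}
 \norm\zz_{L^\infty}+\norm{\nabla\zz}_{L^6}\le C\norm{A\zz},\qquad
 \norm\zz_{L^\infty}^2\le C\norm{\nabla\zz}\,\norm{A\zz}
 \qquad\text{for }\zz\in D(A).
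\end{equation}

\item \textbf{Polar coordinates.} The form $(\Le\cdot,\cdot)$ is bounded,
symmetric and nonnegative on $L^2$, and $\Le1=0$. We denote its seminorm by
$[\psi]:=(\Le\psi,\psi)^{1/2}=(2\Ee(\psi))^{1/2}$. For $x\in\Omega$, let
$G_z\psi(x):=\psi(x+z)-\psi(x)$ if $x+z\in\Omega$, and $G_z\psi(x):=0$
otherwise. Then
\begin{align}
 \Le\psi&=\int_0^\infty L_r\psi\dd P_\eps(r),
 &L_r\psi&:=-\frac{2n}{r^2}\int_\Sph G_{r\omega}\psi\dd\omega,\label{polarL}\\
 [\psi]^2&=\int_0^\infty q_r(\psi)\dd P_\eps(r),
 &q_r(\psi)&:=\frac n{r^2}\int_\Sph\norm{G_{r\omega}\psi}^2\dd\omega.\label{polarq}
\end{align}
Extending $\psi\in H^1$ to $\R^n$ shows that
$\norm{G_z\psi}\le C|z|\norm\psi_{H^1}$. Hence
\begin{equation}\label{upper}
 [\psi]\le C\norm\psi_{H^1}.
\end{equation}

\item \textbf{Boundary strips.} Let
$\Sigma_r:=\{x\in\R^n:\operatorname{dist}(x,\Gamma)\le r\}$. For $r\le2r_0$ and
$\zeta\in H^1(\R^n)$, integration along the normals to $\Gamma$ gives
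\begin{equation}\label{strip}
 \norm\zeta_{L^2(\Sigma_r)}\le C\sqrt r\,\norm\zeta_{H^1(\R^n)},\qquad
 \norm\zeta_{L^2(\Sigma_r)}\le Cr\norm{\nabla\zeta}_{L^2(\Sigma_r)}
 \ \text{ if }\zeta|_\Gamma=0 .
\end{equation}
\end{enumerate}

\subsection{Two tools for the nonlocal operator}

In both lemmas we assume that $\ell:=\ell_\eps\le r_0/2$. Markov's inequality
then gives
\begin{equation}\label{half}
 P_\eps\big((0,2\ell]\big)\ge\tfrac12 .
\end{equation}

\begin{lemma}[Interpolation]\label{L1}
For every $\psi\in L^2$ there is $\psi^\sharp\in H^1$ with
\begin{equation}\label{split}
 \norm{\psi-\psi^\sharp}\le C\ell\,[\psi],\qquad
 \norm{\nabla\psi^\sharp}\le C[\psi].
\end{equation}
Consequently,
\begin{equation}\label{interp}
 \norm\psi^2\le C[\psi]\big(\norm\psi_{-1}+\ell\norm\psi\big)
 \qquad\text{if }\overline\psi=0 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{polarq} and \eqref{half}, there is a radius $r\le2\ell$ with
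$q_r(\psi)\le2[\psi]^2$. We mollify at this scale.

Since $\Gamma$ is locally a Lipschitz graph and $r_0$ is small, there are
finitely many open sets $U_j$ covering $\overline\Omega$ and nonempty open caps
$\Lambda_j\subset\Sph$, all depending only on $\Omega$, such that $x+r\omega$
and $x+r\omega+r\omega'$ lie in $\Omega$ whenever
$x\in\Omega_j:=U_j\cap\Omega$ and $\omega,\omega'\in\Lambda_j$. For such
points,
\[
 G_{r(\omega+\omega')}\psi(x)=G_{r\omega}\psi(x)+G_{r\omega'}\psi(x+r\omega).
\]
The map $(\omega,\omega')\mapsto\omega+\omega'\in\R^n$ is a submersion where
$\omega\ne\pm\omega'$. So the image of $\mathrm d\omega\dd\omega'$ on
$\Lambda_j\times\Lambda_j$ dominates a positive multiple of Lebesgue measure on
some ball $B_j\subset\Lambda_j+\Lambda_j$. Therefore
\[
 \int_{B_j}\norm{G_{rz}\psi}_{L^2(\Omega_j)}^2\dd z
 \le C\int_\Sph\norm{G_{r\omega}\psi}^2\dd\omega\le Cr^2[\psi]^2 .
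\]
Fix $k_j\in C_c^\infty(B_j)$ with integral $1$, and put
$\psi_j(x):=\int k_j(z)\psi(x+rz)\dd z$ for $x\in\Omega_j$. Then
\[
 \psi_j-\psi=\int k_j(z)\,G_{rz}\psi\dd z,\qquad
 \nabla\psi_j=-\frac1r\int\nabla k_j(z)\,G_{rz}\psi\dd z,
\]
and these are bounded in $L^2(\Omega_j)$ by $Cr[\psi]$ and $C[\psi]$,
respectively. Let $(\chi_j)$ be a smooth partition of unity on
$\overline\Omega$ subordinate to $(U_j)$, and set
$\psi^\sharp:=\sum_j\chi_j\psi_j$. Then \eqref{split} holds, because
$\nabla\psi^\sharp=\sum_j\big(\chi_j\nabla\psi_j+(\psi_j-\psi)\nabla\chi_j\big)$.
Finally, \eqref{interp} follows from
$\norm\psi^2=(\nabla\mathcal N\psi,\nabla\psi^\sharp)+(\psi,\psi-\psi^\sharp)$.
\end{proof}

\begin{lemma}[Consistency]\label{L2}
For all $\varphi\in H^3$ with $\partial_\n\varphi=0$ on $\Gamma$ and all
$\psi\in L^2$,
\begin{equation}\label{cons}
 |(\Le\varphi+\Delta\varphi,\psi)|\le C\ell\,\norm\varphi_{H^3}[\psi].
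\end{equation}
\end{lemma}

\begin{proof}
Let $\norm\varphi_{H^3}=1$ and $R_r:=L_r\varphi+\Delta\varphi$. If $\Omega$ is
a bounded domain, extend $\varphi$ boundedly to $H^3(\R^n)$ and the outer
normal $\n$ to a Lipschitz field on $\R^n$. For $r>r_0$, clearly
$\norm{R_r}\le C$. We claim that
\begin{equation}\label{Rr}
 \norm{R_r}_{L^2(\Omega\setminus\Sigma_r)}\le Cr,\qquad
 \norm{R_r}_{L^2(\Omega\cap\Sigma_r)}\le C\sqrt r\qquad\text{for }r\le r_0 .
\end{equation}
Since $\int_\Sph\omega\dd\omega=0$ and
$\int_\Sph\omega\otimes\omega\dd\omega=I/n$, Taylor's formula gives
\[
 |R_r(x)|\le Cr\int_\Sph\int_0^1|D^3\varphi(x+sr\omega)|\dd s\dd\omega
 \qquad\text{for a.e. }x\in\Omega\setminus\Sigma_r .
\]
This proves the first bound. On $\Omega\cap\Sigma_r$ we expand to one order
less. With $\bb(x):=\int_\Sph\omega\,\mathbf 1_\Omega(x+r\omega)\dd\omega$, we
obtain
\[
 |R_r(x)|\le\frac{2n}r|\bb(x)\cdot\nabla\varphi(x)|+|\Delta\varphi(x)|
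 +2n\int_\Sph\int_0^1|D^2\varphi(x+sr\omega)|\dd s\dd\omega .
\]
By \eqref{strip}, the last two terms are bounded in $L^2(\Sigma_r)$ by
$C\norm{D^2\varphi}_{L^2(\Sigma_{2r})}\le C\sqrt r$. For the first term, the
divergence theorem yields
\[
 \mathcal H^{n-1}(\partial B_r)\,\bb(x)
 =-\int_{\Gamma\cap B_r(x)}\n\dd\mathcal H^{n-1}\qquad\text{for a.e. }x
\]
(both sides are the gradient of $x\mapsto|\Omega\cap B_r(x)|$). The set
$\Gamma\cap B_r(x)$ has measure at most $Cr^{n-1}$, and $|\n-\n(x)|\le Cr$ on
it. Hence
$|\bb\cdot\nabla\varphi|\le C|\n\cdot\nabla\varphi|+Cr|\nabla\varphi|$. As
$\n\cdot\nabla\varphi$ vanishes on $\Gamma$, the two inequalities in
\eqref{strip} give
\[
 \norm{\bb\cdot\nabla\varphi}_{L^2(\Sigma_r)}
 \le Cr\big(\norm{\nabla\varphi}_{L^2(\Sigma_r)}+\norm{D^2\varphi}_{L^2(\Sigma_r)}\big)
 \le Cr^{3/2}.
\]
This proves \eqref{Rr}.

By \eqref{Rr} and \eqref{strip}, we have $\norm{R_r}\le C$ and
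$|(R_r,\zeta)|\le C\min\{r,1\}\norm\zeta_{H^1}$ for all $r>0$ and
$\zeta\in H^1$. We integrate with respect to $P_\eps$ and use \eqref{polarL}.
Since $R:=\Le\varphi+\Delta\varphi$ has mean zero, it follows that
$\norm R\le C$ and $|(R,\zeta)|\le C\ell\norm{\nabla\zeta}$. Now write
$(R,\psi)=(R,\psi-\psi^\sharp)+(R,\psi^\sharp)$ and apply \eqref{split}.
\end{proof}

\subsection{Strong solutions and known results for the local Model~H}\label{S25}

For $\eps\ge0$, a \emph{solution on $[0,T]$} is a triple
\begin{equation}\label{class}
 \vv\in H^1(0,T;\Ls)\cap L^2(0,T;D(A)),\qquad c\in H^1(0,T;L^2),\qquad
 \mu\in L^2(0,T;H^1)
\end{equation}
with $|c|<1$ a.e. that satisfies \eqref{H:mu} and, for a.e. $t$,
\begin{align}
 \partial_t\vv+A\vv&=-\mathbf P\big((\vv\cdot\nabla)\vv+c\nabla\mu\big),\label{NS}\\
 (\partial_tc,\zeta)+(\nabla\mu,\nabla\zeta)&=(c\vv,\nabla\zeta)
 \qquad\text{for all }\zeta\in H^1.\label{CH}
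\end{align}
In particular, $\vv\in C([0,T];\Vs)$. The local and nonlocal strong solutions
of \cite{HKP} are solutions in this sense, since $\mu\nabla c+c\nabla\mu$ is a
gradient.

Of the local solution we require in addition that, for some $\delta>0$,
\begin{equation}\label{loc}
 c\in L^\infty(0,T;H^3),\qquad \partial_\n c=0\ \text{ on }\Gamma,\qquad
 |c|\le1-2\delta .
\end{equation}
These properties are part of the setting of \cite[Theorem~3.3]{HKP}, where they
come from the following known results \cite{GMT,GP}. Suppose that
\begin{equation}\label{locdata}
\begin{gathered}
 \vv_0\in\Vs,\quad c_0\in H^2,\quad \partial_\n c_0=0,\quad
 |c_0|\le1,\quad |\overline{c_0}|<1,\quad -\Delta c_0+f'(c_0)\in H^1,\\
 \text{\ref{F2} holds if }n=2,\qquad \norm{c_0}_{L^\infty}<1\text{ if }n=3 .
\end{gathered}
\end{equation}
Then the local model has a unique strong solution with these data. It is
strictly separated from $\pm1$ on $[0,T]$, with $\mu\in L^\infty(0,T;H^1)$, for
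every finite $T\le T_0$. Here $T_0=\infty$ if $n=2$, and $T_0>0$ if $n=3$.
Elliptic regularity in \eqref{H:mu} then gives \eqref{loc}.

\section{Main results}\label{S3}

Initial values are denoted by $(\vv_0,c_0)$ for the local model and by
$(\vv_{\eps,0},c_{\eps,0})$ for the nonlocal one.

\begin{theorem}\label{T}
Assume \ref{A1}--\ref{A3} and \ref{F1}. Let $(\vv,c,\mu)$ be a solution of the
local Model~H on $[0,T]$ that satisfies \eqref{loc}, and let $M>0$. Then there
are $C,\eta_0>0$, depending only on $\Omega$, $f$, $T$, $M$ and the local
solution, with the following property.

Let $\eps>0$ and $T'\in(0,T]$. Let $(\vv_\eps,c_\eps,\mu_\eps)$ be a solution
of the nonlocal Model~H on $[0,T']$ with
$E_\eps(\vv_{\eps,0},c_{\eps,0})\le M$ and $\norm{\nabla\vv_{\eps,0}}\le M$,
and set
\[
 \eta:=\big(\norm{\vv_{\eps,0}-\vv_0}_\sigma^2+\norm{c_{\eps,0}-c_0}_{-1}^2
 +\ell_\eps^2\big)^{1/2}.
\]
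Then
\begin{multline}\label{main}
 \sup_{[0,T']}\big(\norm{\vv_\eps-\vv}_\sigma^2+\norm{c_\eps-c}_{-1}^2\big)\\
 +\int_0^{T'}\big(\norm{\vv_\eps-\vv}^2+\norm{c_\eps-c}^2+\Ee(c_\eps-c)\big)\dd t
 \le C\eta^2 .
\end{multline}
If $\eta\le\eta_0$, then also $\sup_{[0,T']}\norm{\nabla\vv_\eps}\le C$.
\end{theorem}

To obtain a power $\eps^\alpha$, one must link the label $\eps$ to the kernel,
which \ref{A3} does not do (see Remark~\ref{R}(a)). Either of the following
conditions suffices, where $K$ is independent of $\eps$.
\begin{enumerate}[label=(K\arabic*),leftmargin=*]
\item\label{K1} $\ell_\eps\le K\eps^\alpha$.
\item\label{K2} $\norm{\Le\varphi+\Delta\varphi}\le K\eps^\alpha\norm\varphi_{H^3}$
for all $\varphi\in H^3$ with $\partial_\n\varphi=0$ on $\Gamma$.
\end{enumerate}
The usual rescaled kernels satisfy \ref{K1} for every $\alpha\in(0,1]$.
Condition \ref{K2} is the estimate from which \cite{HKP} derive their rates.
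They take it from \cite{AH}, where it is proved for rescaled kernels. We
include \ref{K2} only to cover every family of kernels to which their argument
applies.

\begin{corollary}\label{Cor}
Assume \ref{A1}--\ref{A3}, \ref{F1}, and either \ref{K1} or \ref{K2} for some
$\alpha\in(0,1]$. Let $(\vv,c,\mu)$ be the local strong solution with data as
in \eqref{locdata}. Fix a finite $T\le T_0$ and any $\eps_s>0$. For
$\eps\in(0,\eps_s]$, let $(\vv_\eps,c_\eps,\mu_\eps)$ be a solution of the
nonlocal Model~H on $[0,T]$ with
\[
 E_\eps(\vv_{\eps,0},c_{\eps,0})\le M,\qquad\norm{\nabla\vv_{\eps,0}}\le M,\qquad
 \norm{\vv_{\eps,0}-\vv_0}_\sigma+\norm{c_{\eps,0}-c_0}_{-1}\le M\eps^\alpha .
\]
Then, with $C$ independent of $\eps$,
\begin{multline*}
 \norm{\vv_\eps-\vv}_{L^\infty(0,T;(\Vs)')}+\norm{c_\eps-c}_{L^\infty(0,T;(H^1)')}\\
 +\norm{\vv_\eps-\vv}_{L^2(0,T;L^2)}+\norm{c_\eps-c}_{L^2(0,T;L^2)}
 +\int_0^T\Ee(c_\eps-c)\dd t\le C\eps^\alpha .
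\end{multline*}
\end{corollary}

Taking $\alpha=\frac12$ in a bounded domain and $\alpha=1$ on the torus gives
\cite[Theorem~3.3]{HKP}. Indeed, the hypotheses on the data made there imply
ours by Korn's inequality, and the times $T$ admitted there are smaller than
$T_0$ and than the lifespans of the nonlocal solutions. The uniform bound on
$\norm{\nabla\mu_\eps(0)}$ assumed there is not needed. For rescaled kernels,
$\alpha=1$ is allowed in bounded domains too.

\begin{remark}\label{R}
(a) \emph{Some link between $\eps$ and the kernel is necessary.} On $\TTn$,
choose $F$ with $F(s)=s^2/2$ for $|s|\le\frac12$, and let $\theta_0=2$. Then
$\vv=0$, $c=\frac14\cos x_1$ is a stationary local solution. As long as it
stays in $[-\frac12,\frac12]$, the nonlocal phase-field with the same data is
$c_\eps=\exp(a_\eps t)\,c$, with $\vv_\eps=0$ and
$a_\eps=\int J_\eps(z)(\cos z_1-1+z_1^2/2)\dd z$. If
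$\rho_\eps=\lambda^{-n}\rho(\cdot/\lambda)$ for a normalized
$\rho\in C_c^\infty(0,1)$, then $a_\eps$ and the error are of exact order
$\lambda^2$. Assumption \ref{A3} permits $\lambda=\eps^{1/4}$, for which the
error is not $O(\eps)$.

(b) \emph{No uniform lifespan has to be known in advance.} Suppose that
$c_\eps$ and $\mu_\eps$ are as in Theorem~\ref{T} with $T'=T$, but that
$\vv_\eps$ is only a Leray--Hopf solution of \eqref{NS}. Its initial value lies
in $\Vs$ and its force $-c_\eps\nabla\mu_\eps$ lies in $L^2(0,T;L^2)$. By local
existence and weak--strong uniqueness for the Navier--Stokes equations
\cite{Temam}, it has the regularity \eqref{class} until
$\norm{\nabla\vv_\eps}$ becomes unbounded. If $\eta\le\eta_0$, the last
assertion of Theorem~\ref{T} excludes this. So \eqref{main} holds on all of
$[0,T]$, also for $n=3$.
\end{remark}

\section{Proof of Theorem~\ref{T}}\label{S4}

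Constants have the dependencies stated in the theorem. Put $\ell:=\ell_\eps$ and
\[
 \uu:=\vv_\eps-\vv,\qquad e:=c_\eps-c,\qquad \tilde\mu:=\mu_\eps-\mu .
\]
By \eqref{CH} with $\zeta=1$, the mean $m:=\overline e$ is constant in time. We
define
\begin{gather*}
 \ww:=A^{-1}\uu,\qquad \phi:=\mathcal N(e-m),\qquad h:=m+\ww\cdot\nabla c,\qquad
 g:=1+\norm\vv_{L^\infty}+\norm{\nabla\mu_\eps},\\
 Y:=\norm{\nabla\ww}^2+\norm{\nabla\phi}^2+m^2+\ell^2,\qquad
 \Dis:=\norm\uu^2+[e]^2+Y .
\end{gather*}
Thus $Y=\norm\uu_\sigma^2+\norm e_{-1}^2+\ell^2$ and $Y(0)=\eta^2$.

\paragraph{Step 1: The energy bound.}
Test the nonlocal equations \eqref{NS} and \eqref{CH} with $\vv_\eps$ and
$\mu_\eps$, and add. The coupling terms cancel. Both $\partial_tc_\eps$ and
$F'(c_\eps)=\mu_\eps-\Le c_\eps+\theta_0c_\eps$ lie in $L^2(0,T';L^2)$. By the
chain rule for convex functionals \cite[Lemme~3.3]{Brezis},
$\int_\Omega F(c_\eps)\dd x$ is therefore absolutely continuous with derivative
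$(F'(c_\eps),\partial_tc_\eps)$. We obtain
$\ddt E_\eps(\vv_\eps,c_\eps)=-\norm{\nabla\vv_\eps}^2-\norm{\nabla\mu_\eps}^2$.
Since $f$ is bounded below and $\vv\in L^2(0,T;L^\infty)$, it follows that
\begin{equation}\label{energy}
 \sup_{[0,T']}\big(\norm{\vv_\eps}+[c_\eps]\big)+\int_0^{T'}g^2\dd t\le C .
\end{equation}

By \eqref{energy}, \eqref{upper} and $|e|\le2$, the left-hand side of
\eqref{main} is bounded by a constant. So we may assume $\eta\le\eta_0$, where
$\eta_0\le\frac12\min\{r_0,\delta\}$ is chosen in Step~4. Then
Lemmas~\ref{L1} and~\ref{L2} apply, and $|m|\le\delta/2$.

By \eqref{stokes}, $\norm\ww_{L^\infty}\le C\norm\uu_{L^3}$, and $\nabla c$ is
bounded by \eqref{loc}. We can therefore fix $\gamma>0$ such that
$\norm\uu_{L^3}\le\gamma$ implies
\begin{equation}\label{small}
 \norm h_{L^\infty}\le\delta\qquad\text{and}\qquad
 \norm\uu_{L^3}\norm{\nabla\zz}_{L^6}\le\tfrac12\norm{A\zz}
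 \quad\text{for all }\zz\in D(A).
\end{equation}
We work on an interval $[0,\tau]\subset[0,T']$ on which
$\norm\uu_{L^3}\le\gamma$, with constants independent of $\tau$ and $\eta_0$.
Step~4 shows that $\tau=T'$ is admissible.

\paragraph{Step 2: The error identity.}
Test the difference of the equations \eqref{NS} with $\ww$ and the difference
of the equations \eqref{CH} with $\phi$. We have
$(\nabla\tilde\mu,\nabla\phi)=(\tilde\mu,e-m)$ and
\[
 (c_\eps\nabla\mu_\eps-c\nabla\mu,\ww)
 =(e\nabla\mu_\eps,\ww)+(c\nabla\tilde\mu,\ww)
 =(e\nabla\mu_\eps,\ww)-(\tilde\mu,\ww\cdot\nabla c).
\]
Adding the two tested equations thus gives
\begin{multline}\label{id}
 \tfrac12Y'+\norm\uu^2+(\tilde\mu,e-h)\\
 =(\uu\otimes\uu+\uu\otimes\vv+\vv\otimes\uu,\nabla\ww)
 +(c_\eps\uu+e\vv,\nabla\phi)-(e\nabla\mu_\eps,\ww).
\end{multline}

\paragraph{Step 3: Estimates for the error.}
Apply \eqref{interp} to $e-m$, using $|e|\le2$, and apply \eqref{stokes} to
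$\ww$. Since $Y\le\Dis$, this yields
\begin{equation}\label{key}
 \norm e^2+\norm\ww_{L^\infty}^2\le C\sqrt{\Dis Y}\le C\Dis .
\end{equation}
Moreover, \eqref{upper} and the embedding
$H^3\hookrightarrow W^{1,\infty}\cap W^{2,4}$ give
\begin{equation}\label{h}
 \norm h+[h]\le C\norm h_{H^1}\le C|m|+C\norm\ww_{H^1}\norm c_{H^3}\le C\sqrt Y .
\end{equation}

We begin with the potential. By \eqref{loc} and \eqref{small}, both $c$ and
$c+h$ take values in $[-1+\delta,1-\delta]$, where $f'$ is Lipschitz. We insert
$f'(c+h)$ and use $f''\ge-\theta_0$ together with $e-h=c_\eps-(c+h)$. This
gives, pointwise,
\[
 \big(f'(c_\eps)-f'(c)\big)(e-h)\ge-\theta_0(e-h)^2-C|h||e-h|\ge-C(e^2+h^2).
\]
Now $\tilde\mu=\Le e+(\Le c+\Delta c)+f'(c_\eps)-f'(c)$. Hence \eqref{cons},
\eqref{key}, \eqref{h} and $\ell\le\sqrt Y$ imply
\begin{align*}
 (\tilde\mu,e-h)
 &\ge[e]^2-[e][h]-C\ell\big([e]+[h]\big)-C\big(\norm e^2+\norm h^2\big)\\
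 &\ge[e]^2-C\sqrt{\Dis Y}.
\end{align*}
For the right-hand side of \eqref{id}, H\"older's inequality, \eqref{small} and
\eqref{key} give
\begin{align*}
 |(\uu\otimes\uu,\nabla\ww)|
 &\le\norm\uu\,\norm\uu_{L^3}\norm{\nabla\ww}_{L^6}\le\tfrac12\norm\uu^2,\\
 |(\uu\otimes\vv+\vv\otimes\uu,\nabla\ww)|+|(c_\eps\uu+e\vv,\nabla\phi)|
 &\le Cg\big(\norm\uu+\norm e\big)\sqrt Y\le Cg\sqrt{\Dis Y},\\
 |(e\nabla\mu_\eps,\ww)|
 &\le\norm{\nabla\mu_\eps}\,\norm e\,\norm\ww_{L^\infty}\le Cg\sqrt{\Dis Y}.
\end{align*}
Altogether, $Y'+\Dis\le Cg\sqrt{\Dis Y}\le\frac12\Dis+Cg^2Y$. By Gronwall's
lemma and \eqref{energy},
\begin{equation}\label{gron}
 \sup_{[0,\tau]}Y+\int_0^\tau\Dis\dd t\le C\eta^2 .
\end{equation}

\paragraph{Step 4: Completion of the proof.}
Test the nonlocal equation \eqref{NS} with $A\vv_\eps$, and write the
transporting velocity as $\uu+\vv$. By \eqref{small} and $|c_\eps|<1$,
\[
 \frac12\ddt\norm{\nabla\vv_\eps}^2+\norm{A\vv_\eps}^2
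 \le\Big(\frac12\norm{A\vv_\eps}+\norm\vv_{L^\infty}\norm{\nabla\vv_\eps}
 +\norm{\nabla\mu_\eps}\Big)\norm{A\vv_\eps}.
\]
Hence $\ddt\norm{\nabla\vv_\eps}^2\le g^2(1+\norm{\nabla\vv_\eps}^2)$, and
Gronwall's lemma gives $\norm{\nabla\vv_\eps}\le C$ on $[0,\tau]$. Since
$\norm\uu^2=(\nabla\ww,\nabla\uu)\le\sqrt Y\norm{\nabla\uu}$, we infer from
\eqref{gron} that
\[
 \norm\uu_{L^3}\le\norm\uu^{1/2}\norm\uu_{L^6}^{1/2}
 \le CY^{1/8}\norm{\nabla\uu}^{3/4}\le C_*\eta^{1/4}
 \qquad\text{on }[0,\tau].
\]
At $t=0$ this bound follows from the assumptions on the data alone. Choose
$\eta_0$ so small that $C_*\eta_0^{1/4}\le\gamma/2$. The continuous function
$\norm{\uu(\cdot)}_{L^3}$ then starts below $\gamma$, and there is no first
time at which it reaches $\gamma$. So we may take $\tau=T'$. Now \eqref{main}
follows from \eqref{gron} and \eqref{key}, and the bound on
$\norm{\nabla\vv_\eps}$ has just been shown.\hfill$\Box$

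\section{Proof of Corollary~\ref{Cor}}\label{S5}

Under \ref{K1} we have $\eta\le C\eps^\alpha$. The claim follows from
\eqref{main} by taking square roots, and by using
$\eps^{2\alpha}\le\eps_s^\alpha\eps^\alpha$ for the term with $\Ee$.

Now assume \ref{K2}. By \eqref{energy}, it suffices to consider small $\eps$.
Section~\ref{S4} uses the definition of $\ell$ only through \eqref{interp} and
\eqref{cons}. So it is enough to verify these two inequalities with $\ell$ a
fixed multiple of $\eps^\alpha$.

Let $\varphi_s$ be a fixed bump function, rescaled to a ball of small radius
$s$ in $\Omega$ and normalized by $\norm{\nabla\varphi_s}=1$. Then
$\norm{\varphi_s}\le Cs$, $\norm{\varphi_s}_{H^3}\le Cs^{-2}$ and
$q_r(\varphi_s)\le\min\{1,Cs^2/r^2\}$. Since
$[\varphi_s]^2=1+(\Le\varphi_s+\Delta\varphi_s,\varphi_s)$, condition \ref{K2}
and \eqref{polarq} give, for every $\ell>0$,
\[
 1-C_1\eps^\alpha/s\le[\varphi_s]^2\le P_\eps\big((0,2\ell]\big)+C_1s^2/\ell^2 .
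\]
With $s=4C_1\eps^\alpha$ and $\ell=2\sqrt{C_1}\,s$, we obtain \eqref{half}. This
is the only property of $\ell\le r_0/2$ used in Lemma~\ref{L1}, so
\eqref{interp} holds. It implies $\norm{\psi-\overline\psi}\le C[\psi]$. As
$\Le\varphi+\Delta\varphi$ has mean zero, \eqref{cons} now follows from
\ref{K2} and the Cauchy--Schwarz inequality.\hfill$\Box$

\end{document}
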